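# High-order convergence of a narrow-band level set method for mean curvature flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove high-order error estimates for a fully discrete narrow-band level set method for smooth mean curvature flow of closed hypersurfaces. The band has width O(h) and is determined by the numerical solution. No regularisation, reinitialisation or artificial boundary condition is used. Each time step has size τ ≃ h and requires one linear solve with O(h^{1−d}) unknowns. With elements of degree k ≥ 3 in dimensions d = 2, 3, the position and normal of the surface converge with order k, although the band is only polyhedral. The theorem also covers higher dimensions and anisotropic, forced, inverse and power curvature flows. It is uniform in the limit of vanishing curvature, where the position converges with order k + ½.

## 1. Introduction

The level set method [23] represents a moving hypersurface Γ(t) ⊂ ℝ^d as the zero set of a function u. For mean curvature flow,

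$$\partial_tu=|\nabla u|\operatorname{div}\frac{\nabla u}{|\nabla u|}.$$

Since the work of Chopp [8] and Adalsteinsson and Sethian [1], this equation has commonly been solved in a band a few cells wide around the computed surface. An error analysis faces three obstacles: there is no diffusion across level sets, there are no data on the edge of the band, and the band depends on the numerical solution. To my knowledge, no error estimate is known for a narrow-band discretisation of this equation.

### Previous results

**Curvature flow on fixed meshes.** Crandall and Lions [9] gave a convergent monotone difference scheme for a regularised level set equation, and Deckelnick [10] proved an L^∞ error bound for it. Finite element estimates also concern regularised equations, with constants that blow up as the regularisation is removed [11, 14, 18]. Other convergent approximations include phase fields [15] and diffusion/redistancing schemes [7]. Several of these results hold past singularities, but they do not give high-order convergence to the flow.

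**Curvature flow on moving meshes.** Kovács, Li and Lubich [17] proved order k in H¹ for a parametric method of degree k ≥ 2. See [2, 16] for later developments. These methods move a triangulation of the surface.

**Narrow bands.** Bands of width O(h) have been analysed for linear equations on given surfaces [12, 13]. For level set transport, Olshanskii, Reusken and Schwering [22] point out the lack of error estimates for entire narrow-band methods. They analyse the extension step and test the full algorithm numerically.

The closest result is that of Burman and Li [6]. They prove order k ≥ 3 for a level set method whose normal velocity depends on the solution of a bulk equation. Their theorem is semidiscrete, their band has width O(1) on one side, and their velocity law contains no curvature.

### What is new

Theorem 1 gives convergence of arbitrarily high order for the unregularised level set equation of a curvature flow. It covers the entire fully discrete algorithm, including the choice of its own O(h) band. As a special case, it gives order k + ½ for an entire O(h)-band method for level set transport.

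### The idea

Burman and Heimann [5] observed that transport on a domain moving with the flow can be solved to high order on a second-order approximation of that domain. No boundary condition is needed, so the extended exact solution satisfies the equation on the approximate domain. The O(h) error in the boundary flux exactly compensates the factor h^{−1} in the trace inequality. A ghost penalty on all faces, and a test with the discrete material derivative, then give stability.

We apply this idea to a nonlinear second-order equation on an unknown domain. The link is that a level set equation is invariant under relabelling of the level sets. Every level set is therefore characteristic for *both* the first-order and the second-order part of the linearised equation. The same invariance gives a cancellation in the Newton remainder, (6.3), which lets us close the nonlinear argument.

We also use the ghost penalty [3] in the form of [24], its role as an extension operator [21, 22], and nodal averaging as in [4].

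The result is restricted to smooth flows and assumes exact integration. It does not cover degrees k = 1, 2, bulk coupling, or the particular difference scheme of [1].

## 2. The method and the theorem

### 2.1 The flows

Let Γ(t), 0 ≤ t ≤ T, be a smooth family of closed embedded hypersurfaces in ℝ^d, d ≥ 2, with unit normal **n** and normal velocity V. Suppose that

$$g(x,t,\mathbf n,V)+\varepsilon H_\gamma=0,\qquad H_\gamma=\operatorname{div}_\Gamma\xi(\mathbf n),\quad \xi=\nabla\gamma,\quad 0\le\varepsilon\le1. \tag{2.1}$$

Here g is smooth, with ∂_V g > 0, near the values taken by the flow. The function γ is smooth away from 0 and positively homogeneous of degree one. Its Hessian γ″(p) is positive definite on p^⊥.

For γ(p) = |p|, H_γ is the mean curvature H. Examples are:

- mean curvature flow: g = V, ε = 1;
- the Osher–Sethian law V = 1 − εH: g = V − 1;
- inverse and power mean curvature flow with H > 0: g = −1/V and g = −(−V)^{1/α}, α > 0, with ε = 1;
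- transport by a vector field **w**: g = V − **w**·**n**, ε = 0.

Write z = (x,t), D = (∇,∂_t) and p = (p′,p₀), and put

$$A(z,p)=-g\bigl(z,\;p'/|p'|,\;-p_0/|p'|\bigr).$$

All level sets of u move by (2.1) exactly when

$$A(z,Du)-\varepsilon\operatorname{div}\xi(\nabla u)=0. \tag{2.2}$$

Both A(z,·) and ξ are homogeneous of degree zero, so

$$A_p(z,p)\cdot p=0,\qquad \gamma''(p')\,p'=0. \tag{2.3}$$

Let Γ^r(t) = {x : dist(x,Γ(t)) ≤ r}.

**Assumption (U).** For some δ > 0, equation (2.2) has a C^{k+1} solution u on {(x,t) : x ∈ Γ^δ(t), 0 ≤ t ≤ T}, with zero set Γ(t), ∇u ≠ 0 and **n** = ∇u/|∇u|.

For ε > 0 this assumption holds automatically (Proposition 5). For transport it follows by composing u(·,0) with the inverse flow map.

After decreasing δ, normal coordinates are valid in Γ^δ(t), and

$$\partial_s\,u(y+s\mathbf n(y,t),t)\ge c_0>0\qquad(y\in\Gamma(t),\ |s|\le\delta). \tag{2.4}$$

### 2.2 The method

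Take a quasi-uniform, shape-regular simplicial mesh of size h on a domain containing all the sets Γ^δ(t). Let t_n = nτ, τ = T/N and I_n = [t_{n−1},t_n], with I_{N+1} = ∅. Assume c₁h ≤ τ ≤ c₂h for arbitrary fixed c₁, c₂ > 0. Fix

$$R=2/c_0,\qquad L\ge 1+R+2c_2\max|V|,\qquad \mu=\varepsilon+h.$$

A *piecewise polynomial* is a function that belongs to P_k(K) ⊗ P_k(I_n) on each prism K × I_n. We write q_K for the polynomial that represents q on that prism.

Step n starts from a union of elements ω_{n−1} and a continuous piecewise polynomial *predictor* Ũ_n on ω_{n−1} × I_n.

**1. Band.** Let χ_n(·,t) be the piecewise linear nodal interpolant of Ũ_n(·,t). Set

$$B_n(t)=\{x\in\omega_{n-1}:|\chi_n(x,t)|<h\},\qquad B_n^0=B_n(t_{n-1}).$$

Let Q_n be the corresponding space-time band over I_n. Let S_n be its lateral boundary, with measure ds dt, and let ν be the outer unit normal of B_n(t). For a vector field F put

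$$\langle F,v\rangle_n=(F,\nabla v)_{Q_n}-(F\cdot\nu,v)_{S_n}.$$

Traces are taken from inside the band. For F ∈ C¹, this expression equals −(div F, v)_{Q_n}.

**2. Active mesh.** Let 𝒯_n consist of the elements K with dist(K,B_n^0) < Lh, and let ω_n be their union. Let W_n be the space of continuous piecewise polynomials on ω_n × I_n. The ghost penalty is

$$j_n(q,v)=\sum_{\{K,K'\}}\int_{I_n}\int_{K\cup K'}(q_K-q_{K'})(v_K-v_{K'}),$$

where the sum runs over all pairs in 𝒯_n that share a face.

**3. Linear solve.** Put $\tilde b=A_p(z,D\tilde U_n)$ and $\tilde M=\gamma''(\nabla\tilde U_n)$, and let $\tilde a$ be the time component of $\tilde b$. Find U_n ∈ W_n such that, for all v ∈ W_n,

$$\begin{aligned}
&\bigl(A(z,D\tilde U_n)+\tilde b\cdot DU_n,\,v\bigr)_{Q_n}
+\varepsilon\bigl\langle\xi(\nabla\tilde U_n)+\tilde M\nabla U_n,\,v\bigr\rangle_n\\
&\qquad+\bigl(\tilde a\,(U_n-\tilde U_n),v\bigr)_{B_n^0}+\mu h^{-2}j_n(U_n,v)=0 .
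\end{aligned}\tag{2.5}$$

Integrals over B_n^0 are taken at time t_{n−1}. By (2.3), the first line is the Newton linearisation of (2.2) at Ũ_n.

**4. Extrapolation.** Let Ũ_{n+1} be the polynomial continuation of U_n in time to ω_n × I_{n+1}.

To start, let ω₀ be the union of the elements at distance less than Lh from Γ(0), and put

$$\tilde U_1=\sum_{i=0}^k\frac{t^i}{i!}\,\mathcal I_h\,\partial_t^iu(\cdot,0).$$

Here $\mathcal I_h$ is Lagrange interpolation of degree k. The time derivatives are determined from u(·,0) by (2.2).

### 2.3 The result

Constants may depend on d, k, T, c₁, c₂, L, the mesh regularity, g, γ, and the bounds on the flow and on u in (U) and (2.4). They do not depend on h, on n or on the position of the surface in the mesh. They depend on ε only through those bounds. The symbols ≲, ≃ and O(·) are used in this sense.

**Theorem 1.** *Let k ≥ (d+3)/2 and assume (U). There are h₀, C > 0 such that the following holds for h ≤ h₀.*

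*Every step is well defined, (2.5) has a unique solution, and dim W_n ≤ Ch^{1−d}. For t ∈ I_n, the zero set of U_n(·,t) in ω_n is a Lipschitz normal graph*

$$\Gamma_h(t)=\{y+\rho(y,t)\,\mathbf n(y,t):y\in\Gamma(t)\}.$$

*Its height satisfies*

$$\sup_{0\le t\le T}\|\rho\|_{L^2(\Gamma(t))}^2+\varepsilon\int_0^T\|\nabla_\Gamma\rho\|_{L^2(\Gamma(t))}^2\,dt\le C(\varepsilon+h)\,h^{2k}, \tag{2.6}$$

$$\|\rho\|_{L^\infty}+h\|\nabla_\Gamma\rho\|_{L^\infty}\le Ch^{\lambda},\qquad \lambda=k-\tfrac d2+\tfrac34. \tag{2.7}$$

*At the time nodes, the bounds hold for both one-sided values.*

For mean curvature flow, (2.6) gives order k in L^∞(L²) ∩ L²(H¹). This is the order of interpolation in that norm. The error in the normal is bounded pointwise by C|∇_Γρ|. For ε ≲ h, the position error has order k + ½.

Throughout the proof h is sufficiently small, with a threshold independent of n.

## 3. The band is almost characteristic

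We use induction on the following hypothesis.

**(H_n)** For all t ∈ I_n,

$$\Gamma^{Rh}(t)\subset\operatorname{int}\omega_{n-1},\qquad \omega_{n-1}\subset\Gamma^{2Lh}(t), \tag{3.1}$$

and

$$|\tilde U_n-u|+h|D(\tilde U_n-u)|\le h^2\quad\text{on }\omega_{n-1}\times I_n. \tag{3.2}$$

In Sections 3–5 we assume (H_n) and usually omit the index n. Derivatives are taken prism by prism. Define

$$P=I-\mathbf n\mathbf n^T,\qquad b=A_p(z,Du),\qquad a=\partial_Vg/|\nabla u|\simeq1.$$

Thus a is the time component of b. By (3.2), $|\tilde b-b|\lesssim h$. We use the norms

$$\|f\|_*^2=h^{d+1}\sum_{K\in\mathcal T_n}\sup_{K\times I_n}|f|^2,\qquad |q|_j^2=j(q,q),\qquad |w|_{\rm tan}=\|P\nabla w\|_*+h\|\nabla w\|_*.$$

For piecewise polynomials q, continuous or not, scaling gives

$$h\|Dq\|_*+|q|_j\lesssim\|q\|_*\simeq\|q\|_{L^2(\omega_n\times I_n)}. \tag{3.3}$$

**Lemma 2.**

(a) *For t ∈ I_n we have {|u(·,t)| ≤ h/2} ⊂ B(t) ⊂ Γ^{Rh}(t). The inclusions (3.1) hold with ω_n in place of ω_{n−1} for t ∈ I_n ∪ I_{n+1}. Moreover #𝒯_n ≲ h^{1−d}.*

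(b) *For piecewise continuous f and t ∈ I_n,*

$$\|f\|_Q+h^{1/2}\|f\|_S+h^{1/2}\|f(t)\|_{B(t)}\lesssim\|f\|_*.$$

(c) *For continuous, piecewise C¹ functions w, and θ ∈ C¹(I_n) with 0 ≤ θ ≤ 1,*

$$\int_Qb\cdot D(\theta w^2)=\Bigl[\int_{B(t)}a\theta w^2\Bigr]_{t_{n-1}}^{t_n}+O(\|w\|_*^2).$$

(d) *For such w and for v ∈ W_n,*

$$|(\tilde M\nabla w,\nabla v)_Q|\lesssim|w|_{\rm tan}|v|_{\rm tan},\qquad |(\tilde M\nabla w\cdot\nu,v)_S|\lesssim|w|_{\rm tan}\|v\|_*,$$

$$(\tilde M\nabla v,\nabla v)_Q\ge c\|P\nabla v\|_Q^2-C\|v\|_*^2.$$

*Proof.* (a) Linear interpolation in space commutes with ∂_t. Since u ∈ C², (3.2) gives

$$|\chi-u|+h|D(\chi-u)|\lesssim h^2. \tag{3.4}$$

Hence {|u| ≤ h/2} ⊂ B(t) ⊂ {|u| ≤ 2h}, and the last set lies in Γ^{Rh}(t) by (2.4). In particular,

$$\Gamma(t_{n-1})\subset B^0\subset\Gamma^{Rh}(t_{n-1}).$$

During I_n ∪ I_{n+1} the surface moves by at most 2c₂h max|V|. The choice of L now gives the inclusions for ω_n. A volume count bounds #𝒯_n.

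(b) By (2.4) and (3.4), χ increases along the normals of Γ(t) with slope at least c₀/2. Thus S consists of two Lipschitz graphs, and ν = ±∇χ/|∇χ| almost everywhere. In each element, ∂B(t) lies in two hyperplanes, so its area there is O(h^{d−1}). Now bound f by its supremum on each prism and use τ ≃ h.

(c) Apply the divergence theorem on Q. The terms not displayed in (c) are

$$-\int_Q(\operatorname{div}_{x,t}b)\,\theta w^2+\int_S\pm\frac{b\cdot D\chi}{|\nabla\chi|}\,\theta w^2 .$$

By (2.3) and (3.4), b·Dχ = b·D(χ−u) = O(h). Part (b) bounds both terms by C‖w‖_*².

(d) Let $\tilde P$ be the orthogonal projection onto (∇Ũ)^⊥. Then $\tilde M=\tilde P\tilde M\tilde P$ by (2.3), and $|\tilde P-P|\lesssim h$. For vectors ζ and ζ′ it follows that

$$|\tilde M\zeta\cdot\zeta'|\lesssim(|P\zeta|+h|\zeta|)(|P\zeta'|+h|\zeta'|),\qquad \tilde M\zeta\cdot\zeta\ge c|P\zeta|^2-Ch^2|\zeta|^2.$$

Also |Pν| ≲ h by (3.4). The claims follow from (b) and (3.3). ∎

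Parts (c) and (d) are where the idea of [5] enters: both fluxes through the edge of the band are of lower order.

## 4. Discrete inequalities

For v ∈ W_n put

$$|||v|||^2=\varepsilon\|P\nabla v\|_*^2+\mu h^{-2}|v|_j^2+\|v\|_*^2.$$

**Lemma 3.** *Every v ∈ W_n satisfies*

$$\|v\|_*\lesssim\|v\|_Q+|v|_j, \tag{4.1}$$

$$\|P\nabla v\|_*\lesssim\|P\nabla v\|_Q+h^{-1}|v|_j+\|v\|_*, \tag{4.2}$$

$$h^{d+1}\|v\|_{L^\infty(\omega_n\times I_n)}^2\lesssim h\|v\|_*\bigl(\|v\|_*+\|P\nabla v\|_*\bigr)+|v|_j^2. \tag{4.3}$$

*Moreover, there is w ∈ W_n with*

$$\|w-h\,b\cdot Dv\|_*+|w|_j\lesssim|v|_j+h\|v\|_*,\qquad \|w\|_*\lesssim\|v\|_*,\qquad |||w|||\lesssim|||v|||. \tag{4.4}$$

*Proof.* **A local estimate.** The active elements are those that meet the open set 𝒪 = {dist(·,B⁰) < Lh}. Every point of 𝒪 can be joined to Γ(t_{n−1}) within 𝒪 by two segments of length O(h), passing through a point of B⁰. Two points of Γ(t_{n−1}) at distance O(h) are joined on that surface by a curve of length O(h).

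The elements meeting a connected open set are connected through faces. Apply this to a thin neighbourhood of the resulting path. It follows that any two active elements at distance O(h) are joined by a chain of boundedly many active face neighbours.

Let q be a piecewise polynomial, possibly discontinuous or vector valued. Let j_K(q) be the part of j(q,q) contributed by pairs within distance Ch of K, for a sufficiently large fixed C. Then Σ_K j_K(q) ≲ |q|_j². Summing along a chain and using equivalence of norms on polynomials gives

$$h^{d+1}\sup_{(K\cup K')\times I_n}|q_K-q_{K'}|^2\lesssim j_K(q) \tag{4.5}$$

for active K, K′ at distance O(h).

Let Θ ⊂ ω_n × I_n be a space-time ball of radius ≃ h at distance O(h) from K × I_n. Equivalence of norms and (4.5) give

$$h^{d+1}\sup_{K\times I_n}|q|^2\lesssim\|q_K\|_\Theta^2\lesssim\|q\|_\Theta^2+j_K(q). \tag{4.6}$$

**Proof of (4.1) and (4.2).** By Lemma 2(a), for every K we can choose Θ ⊂ Q, centred on Γ at the midpoint of I_n. These balls have bounded overlap. Summing (4.6) with q = v gives (4.1).

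Let P_K and b_K be the values of P and b at a fixed point of K × I_n. Apply (4.6) to q = P_K∇v. We have j_K(q) ≲ h^{−2}j_K(v), and P − P_K = O(h) near K × I_n. Summing and using (3.3) gives (4.2).

**Proof of (4.3).** Suppose |v| attains its maximum in K × I_n. Choose a unit-speed geodesic y(s), 0 ≤ s ≤ ℓ, on Γ(t_{n−1}) that starts within O(h) of K. Fix ℓ ≃ 1 so small that |y(s) − y(s′)| ≥ |s − s′|/2.

For |x| < h and t ∈ I_n, put f(s) = v(y(s)+x,t). This is defined because y(s)+x ∈ 𝒪. Since y′(s)·**n**(y(s)+x,t) = O(h), we have |f′| ≲ |P∇v| + h|∇v| almost everywhere. Also

$$f(0)^2\le\ell^{-1}\int_0^\ell f^2+2\int_0^\ell|f||f'|.$$

Integrate in x and t. A given point of ℝ^d lies within h of y(s) for a set of s of measure at most 4h. Therefore

$$\int_{I_n}\int_{|x|<h}v(y(0)+x,t)^2\,dx\,dt\lesssim h\|v\|_*\bigl(\|v\|_*+\|P\nabla v\|_*\bigr).$$

Now apply (4.6) with a ball Θ inside this cylinder.

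**Proof of (4.4).** Define q_K = h b_K·Dv_K. Then ‖q‖_* ≲ ‖v‖_* and ‖q − h b·Dv‖_* ≲ h‖v‖_*. For face neighbours K and K′,

$$q_K-q_{K'}=h\,b_K\cdot D(v_K-v_{K'})+h(b_K-b_{K'})\cdot Dv_{K'}.$$

Hence |q|_j ≲ |v|_j + h‖v‖_*. Since P_K∇q_K = h(b_K·D)(P_K∇v_K), the inverse inequality also gives

$$\|P\nabla q\|_*\lesssim\|P\nabla v\|_*+\|v\|_*.$$

Define w ∈ W_n by averaging q over the active elements at each spatial Lagrange node. Then ‖w‖_* ≲ ‖q‖_*, and (4.5) gives ‖w − q‖_* ≲ |q|_j. Apply (3.3) to w − q and use ε ≤ μ ≤ 2. This yields all the bounds in (4.4). ∎

## 5. Stability on one time slab

Let σ, r ≥ 0 and e, φ ∈ W_n. Let η be continuous and piecewise C¹, with

$$\|\eta\|_*+h\|D\eta\|_*+|\varphi|_j\le\sigma.$$

Put E = e − η and E⁺ = E(·,t_{n−1}). Given E⁻ ∈ L²(B⁰), put J = E⁺ − E⁻. Suppose that, for all v ∈ W_n,

$$\bigl|(\tilde b\cdot DE,v)_Q+(\tilde aJ,v)_{B^0}+\varepsilon\langle\tilde M\nabla E,v\rangle+\mu h^{-2}j(e+\varphi,v)\bigr|\le r\|v\|_*. \tag{5.1}$$

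Define

$$\kappa=\mu^{1/2}\sigma/h,\qquad m=\|e\|_*+\sigma,\qquad Y^-=\int_{B^0}a(E^-)^2,\qquad Y=\int_{B(t_n)}aE^2,$$

$$G^2=\varepsilon\|P\nabla e\|_*^2+\mu h^{-2}|e|_j^2+\|J\|_{B^0}^2+\kappa^2.$$

**Proposition 4.** *Under these assumptions,*

$$m^2\le Ch\,(Y^-+G^2+r^2), \tag{5.2}$$

$$Y-Y^-+cG^2\le C\bigl(m^2+\kappa^2+r(m+\kappa)\bigr). \tag{5.3}$$

*In particular, (2.5) has a unique solution.*

*Proof.* Since ε ≤ μ and h ≤ μ, the definitions and (3.3) give

$$\begin{gathered}
\|E\|_*+h\|DE\|_*\lesssim m,\qquad \varepsilon^{1/2}|E|_{\rm tan}+|||e|||\lesssim G+m,\qquad \varepsilon^{1/2}|\eta|_{\rm tan}\lesssim\kappa,\\
h^{-1/2}\sigma\le\kappa\le G,\qquad h^{-1/2}|e|_j\le G,\qquad \mu^{1/2}h^{-1}|\varphi|_j\le\kappa .
\end{gathered}\tag{5.4}$$

In particular, $\|(\tilde b-b)\cdot DE\|_Q\lesssim m$. Put Z = h^{1/2}‖b·DE‖_Q.

**Step 1: the derivative along b.** By (5.1), (5.4) and Lemma 2(b,d),

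$$|(b\cdot DE,v)_Q|\lesssim(G+m)\,|||v|||+(r+h^{-1/2}G)\|v\|_*\qquad(v\in W_n). \tag{5.5}$$

Let w be the function given by (4.4) for e. Then ‖w‖_* ≲ m, |||w||| ≲ G + m, and

$$\|w-h\,b\cdot DE\|_*+|w|_j\lesssim|e|_j+h\|e\|_*+\sigma\lesssim h^{1/2}(G+m).$$

By (4.1), we also have ‖w‖_* ≲ h^{1/2}(Z + G + m). Using (5.5) with v = w,

$$\begin{aligned}
Z^2&=(b\cdot DE,w)_Q+(b\cdot DE,\,h\,b\cdot DE-w)_Q\\
&\lesssim(G+m)^2+rm+G(Z+G+m)+Z(G+m).
\end{aligned}$$

Thus

$$Z\lesssim G+m+r. \tag{5.6}$$

**Step 2: the norm on the slab.** Apply Lemma 2(c) to E with θ = (t_n − t)/τ. Since b·Dθ = −a/τ,

$$\frac1\tau\int_QaE^2=\int_{B^0}a(E^+)^2+2(\theta E,b\cdot DE)_Q+O(m^2).$$

By (4.1), m ≲ ‖E‖_Q + |e|_j + σ. Consequently,

$$m^2\lesssim h(Y^-+G^2+m^2)+h^{1/2}Zm.$$

Young's inequality and (5.6) give (5.2) for small h.

**Step 3: the energy estimate.** Take v = e = E + η in (5.1). By Lemma 2(c) with θ = 1,

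$$(\tilde b\cdot DE,e)_Q=\tfrac12Y-\tfrac12\int_{B^0}a(E^+)^2+O(m^2+Z\kappa).$$

By Lemma 2(b) and $|\tilde a-a|\lesssim h$,

$$(\tilde aJ,e)_{B^0}=\tfrac12\int_{B^0}a(E^+)^2-\tfrac12Y^-+\tfrac12\int_{B^0}aJ^2+O\bigl(G(m+\kappa)\bigr).$$

By Lemma 2(d) and (5.4),

$$\varepsilon\langle\tilde M\nabla E,e\rangle\ge c\varepsilon\|P\nabla e\|_Q^2-C(G+m)(m+\kappa),$$

$$\mu h^{-2}j(e+\varphi,e)\ge\mu h^{-2}|e|_j^2-\kappa G.$$

Add these four relations. Use (4.2) to pass from ‖P∇e‖_Q to ‖P∇e‖_*. We obtain

$$Y-Y^-+cG^2\le C\bigl(m^2+\kappa^2+Z\kappa+(G+m)(m+\kappa)+rm\bigr).$$

Now (5.6) and Young's inequality give (5.3).

**Step 4: solvability.** A solution e of the homogeneous system for (2.5) satisfies (5.1) with η = φ = E⁻ = 0 and σ = r = 0. Then G² ≲ m² ≲ hG², so G = m = 0 for small h. The system is square, hence uniquely solvable. ∎

## 6. Proof of Theorem 1

### 6.1 Interpolation and the first step

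The rule defining Ũ₁ reproduces polynomials of total degree k in (x,t). Comparison with local Taylor polynomials of u gives

$$|\tilde U_1-u|+h|D(\tilde U_1-u)|\lesssim h^{k+1}. \tag{6.1}$$

Together with the choice of L, this proves (H₁).

Assume that (H₁), …, (H_l) hold for some l ≤ N. By Proposition 4, the solutions U₁, …, U_l exist. We prove estimates for n ≤ l with constants independent of l.

Let $u_n^I\in W_n$ be the tensor-product Lagrange interpolant of u, continued polynomially to I_{n+1}. The same Taylor argument gives

$$|u-u_n^I|+h|D(u-u_n^I)|\lesssim h^{k+1}\quad\text{on }\omega_n\times(I_n\cup I_{n+1}). \tag{6.2}$$

It also shows that the polynomials representing $u_n^I$ on neighbouring prisms differ by O(h^{k+1}) there. Set

$$e_n=U_n-u_n^I,\qquad \eta=u-u_n^I,\qquad \varphi=u_n^I,\qquad E_n=U_n-u,$$

$$\tilde E=\tilde U_n-u,\qquad E^-=\tilde E(\cdot,t_{n-1}).$$

Since #𝒯_n ≲ h^{1−d}, we can use one value σ ≃ h^{k+2} on all slabs. Then κ² ≃ μh^{2k+2}. We denote the quantities of Section 5 by $m_n, G_n, Y_n, Y_n^-$. We also put m₀ = 0, G₀ = κ and $Y_0=Y_1^-$. By (6.1), Y₀ ≲ h^{2k+3} ≲ κ².

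### 6.2 The Newton remainder

The function u solves (2.2) on the whole computed band. Hence

$$(A(z,Du),v)_{Q_n}+\varepsilon\langle\xi(\nabla u),v\rangle_n=0\qquad(v\in W_n),$$

with no geometric consistency error. Subtract this from (2.5). The expression inside the absolute value in (5.1) then equals $(\mathcal R_1,v)_{Q_n}+\varepsilon\langle\mathcal R_2,v\rangle_n$, where

$$\mathcal R_1=A(z,Du)-A(z,D\tilde U_n)-\tilde b\cdot Du,\qquad \mathcal R_2=\xi(\nabla u)-\xi(\nabla\tilde U_n)-\tilde M\nabla u.$$

Since $\tilde b\cdot D\tilde U_n=0$, Taylor's theorem and (3.2) give $|\mathcal R_1|\lesssim|D\tilde E|^2\le h|D\tilde E|$.

For $\mathcal R_2$ we need a bound by the tangential derivative alone. Write

$$\nabla\tilde U_n=\alpha\nabla u+\zeta,\qquad \zeta=P\nabla\tilde E,\qquad |\alpha-1|+|\zeta|\lesssim h.$$

By homogeneity,

$$\xi(\nabla u)=\xi(\alpha\nabla u)=\xi(\nabla\tilde U_n-\zeta)=\xi(\nabla\tilde U_n)-\tilde M\zeta+O(|\zeta|^2).$$

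By (2.3), $\tilde M\nabla u=-\alpha^{-1}\tilde M\zeta$. Therefore

$$\mathcal R_2=(\alpha^{-1}-1)\tilde M\zeta+O(|\zeta|^2),\qquad\text{so}\qquad|\mathcal R_2|\lesssim h\,|P\nabla\tilde E|. \tag{6.3}$$

Let $\|\cdot\|_\circ$ be defined like $\|\cdot\|_*$, but using the prisms K × I_n with K ⊂ ω_{n−1}. These prisms cover the closure of Q_n, so Lemma 2(b) holds for this norm too. Together with (3.3), this shows that (5.1) holds with

$$r_n\lesssim h\|D\tilde E\|_\circ+\varepsilon\|P\nabla\tilde E\|_\circ.$$

For n ≥ 2 we have $\tilde E=e_{n-1}-(u-u^I_{n-1})$. The supremum of a polynomial of degree k on I_n is at most a constant times its supremum on I_{n−1}. Apply this to De_{n−1} and P_K∇e_{n−1}. Using P − P_K = O(h) and (6.2), we get

$$r_n\lesssim m_{n-1}+\varepsilon\bigl(\|P\nabla e_{n-1}\|_*+\|e_{n-1}\|_*+\sigma/h\bigr)\lesssim m_{n-1}+G_{n-1}. \tag{6.4}$$

The norms here are those of slab n − 1. For n = 1, (6.1) gives r₁ ≲ σ + εσ/h ≲ κ, so the final bound in (6.4) holds as well.

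### 6.3 Changing the band

Let n ≥ 2. At time t_{n−1}, both χ_n and χ_{n−1} are defined on Γ^{Rh}(t_{n−1}), and both differ from u by O(h²). Thus

$$B_n(t_{n-1})\setminus B_{n-1}(t_{n-1})\subset\{h-Ch^2\le|\chi_n|<h\}.$$

On each element, χ_n is affine with |∇χ_n| ≃ 1. The set on the right therefore has measure O(h^{d+1}) in each element. Since E⁻ = E_{n−1}(·,t_{n−1}), it follows that

$$Y_n^-\le Y_{n-1}+C\|E_{n-1}\|_*^2\le Y_{n-1}+Cm_{n-1}^2. \tag{6.5}$$

For n = 1 the final bound holds by definition.

### 6.4 Summation over the slabs

Insert (6.4) and (6.5) into Proposition 4 and use Young's inequality:

$$m_n^2\le Ch\bigl(Y_{n-1}+G_n^2+G_{n-1}^2+m_{n-1}^2\bigr), \tag{6.6}$$

$$Y_n+cG_n^2\le Y_{n-1}+\tfrac c2G_{n-1}^2+C\bigl(m_n^2+m_{n-1}^2+\kappa^2\bigr). \tag{6.7}$$

Summing (6.6) and absorbing its last term gives

$$\sum_{i=1}^nm_i^2\lesssim h\sum_{i=0}^{n-1}Y_i+h\sum_{i=0}^nG_i^2.$$

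Now sum (6.7), insert this bound, and absorb the term ChΣG_i². Since N ≲ h^{−1},

$$Y_n+\frac c4\sum_{i=1}^nG_i^2\le C\frac{\kappa^2}h+Ch\sum_{i=0}^{n-1}Y_i.$$

Apply the discrete Gronwall inequality, and then take the maximum over n in (6.6). This gives

$$\max_{n\le l}Y_n+\sum_{n\le l}G_n^2\lesssim\mu h^{2k+1},\qquad \max_{n\le l}m_n^2\lesssim\mu h^{2k+2}. \tag{6.8}$$

### 6.5 Closing the induction

By (3.3) and μ = ε + h,

$$\mu\|P\nabla e_n\|_*^2\lesssim G_n^2+h^{-1}m_n^2.$$

Hence (6.8) gives, uniformly in ε,

$$\|e_n\|_*\lesssim h^{k+1},\qquad\|P\nabla e_n\|_*\lesssim h^{k+1/2},\qquad|e_n|_j\lesssim h^{k+3/2}.$$

By (4.3), $h^{d+1}\|e_n\|_{L^\infty}^2\lesssim h^{2k+5/2}$. That is, $\|e_n\|_{L^\infty}\lesssim h^\lambda$. Polynomial continuation, the inverse inequality and (6.2) yield

$$|U_n-u|+h|D(U_n-u)|\le Ch^\lambda\quad\text{on }\omega_n\times(I_n\cup I_{n+1}). \tag{6.9}$$

The condition k ≥ (d+3)/2 means that λ ≥ 9/4. Thus Ch^λ ≤ h² for h ≤ h₀, with h₀ independent of l.

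If l < N, this proves (3.2) for l + 1, and Lemma 2(a) gives (3.1). So (H_{l+1}) holds. By induction, the method is well defined up to time T, and (6.8) and (6.9) hold on all slabs. The bound on dim W_n follows from Lemma 2(a).

### 6.6 The computed surface

Fix t ∈ I_n. By (6.9) and (2.4), every zero of U_n(·,t) in ω_n lies within Ch^λ of Γ(t). On each normal segment y + s**n**(y,t), |s| ≤ Rh, the function U_n changes sign and increases with slope at least c₀/2. It therefore has exactly one zero x(y) = y + ρ**n** there, and ρ is Lipschitz in y. Moreover,

$$c_0|\rho(y)|\le|u(x(y),t)|=|E_n(x(y),t)|. \tag{6.10}$$

For an element K, let Γ_K = {y ∈ Γ(t) : x(y) ∈ K}. This set has area O(h^{d−1}). The Lipschitz function y ↦ (U_n)_K(x(y),t) vanishes on Γ_K, so its derivative vanishes almost everywhere on Γ_K. For a unit tangent vector ζ this says

$$(\nabla U_n\cdot\mathbf n(y))\,\partial_\zeta\rho=-\nabla U_n\cdot(\zeta+\rho\,\partial_\zeta\mathbf n).$$

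The vector ζ + ρ∂_ζ**n** is tangent to Γ(t) at y. Also P(y)∇U_n(x) = P(x)∇E_n(x) + O(|ρ|). Hence

$$|\nabla_\Gamma\rho(y)|\lesssim|P\nabla E_n(x(y),t)|+|\rho(y)|. \tag{6.11}$$

Estimates (6.9)–(6.11) prove (2.7). Integrating the squares of (6.10) and (6.11) over the sets Γ_K gives

$$\|\rho\|_{L^2(\Gamma(t))}^2\lesssim h^{-2}m_n^2,\qquad\varepsilon\|\nabla_\Gamma\rho\|_{L^2(\Gamma(t))}^2\lesssim h^{-2}(G_n^2+m_n^2).$$

Integrate the second bound in time and apply (6.8) to both. This proves (2.6). ∎

## 7. Assumption (U) holds for every smooth curvature flow

**Proposition 5.** *Let ε > 0 and let Γ(t) be a smooth solution of (2.1) on [0,T]. Let u₀ be smooth near Γ(0), with u₀ = 0 and ∇u₀·**n** > 0 on Γ(0). For example, u₀ may be the signed distance function. Then (U) holds for every k, with u(·,0) = u₀.*

*Proof.* Let X(·,t): Γ(0) → Γ(t) be the flow of the normal velocity. Write nearby hypersurfaces as X + ψ**n**. Since ∂_V g > 0, we can solve (2.1) locally for V. The law becomes

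$$\partial_t\psi=\Phi(y,t,\psi,\nabla\psi,\nabla^2\psi)\quad\text{on }\Gamma(0)\times[0,T],$$

where Φ is smooth and ψ = 0 is a solution. The linearisation ℒ of the right-hand side at 0 has principal part (ε/∂_V g) γ″(**n**) : ∇²_{Γ(t)}. It is therefore uniformly elliptic.

We use the following standard consequence of Schauder theory [19, 20]. On a closed manifold, for such an operator with smooth coefficients and any noninteger β > 0, the map

$$\psi\mapsto(\partial_t\psi-\mathcal L\psi,\ \psi(\cdot,0))$$

is an isomorphism from C^{β+2,(β+2)/2} onto C^{β,β/2} × C^{β+2}.

Take β > 2k. The level sets {u₀ = s} are graphs that depend smoothly on s. For small |s|, the implicit function theorem gives solutions ψ(·,·;s) on all of [0,T] starting from these graphs. They depend smoothly on s in C^{β+2,(β+2)/2}, so ψ is jointly C^{k+1} in (y,t,s).

The derivative ∂_sψ at s = 0 solves the linearised equation with initial value 1/|∇u₀| > 0. By the maximum principle, it is bounded below by a positive constant on [0,T]. Hence

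$$(y,s,t)\mapsto\bigl(X(y,t)+\psi(y,t;s)\,\mathbf n,\ t\bigr)$$

is, for small |s|, a C^{k+1} diffeomorphism onto a neighbourhood of the flow. Define u as the s-component of its inverse. Then ∇u ≠ 0, u(·,0) = u₀, and all level sets of u move by (2.1). ∎

Theorem 1 therefore applies to every smooth mean curvature flow of closed embedded hypersurfaces, on every compact time interval before its first singularity.
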